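\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\Pb}{(\mathscr{P}_{\lambda,\mu})}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title{\bf\Large Log-concave habitats in an indefinite population model: the exact number of positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The steady states of a population in a heterogeneous one-dimensional habitat are described by the equation $u''+(\lambda a^{+}(t)-\mu a^{-}(t))g(u)=0$ with Dirichlet, Neumann or mixed boundary conditions. When $g$ is of logistic type and superlinear at zero, and $a$ has $m$ positive humps, at least $3^m-1$ positive solutions are known to exist for large parameters. We prove that this is the exact number if the humps are log-concave and $g$ belongs to a class containing all the functions $s^p(1-s)^q$ with $p>1$, $q\ge1$. No symmetry is required. More precisely, for every $\lambda>0$ and all large $\mu$ we count the positive solutions, show that they are non-degenerate and compute their Morse indices. If the weight has simple zeros, the number is $3^m-1$ in a whole region $\lambda\ge\lambda^*$, $\mu\ge K\lambda$, with optimal $\lambda^*$. Log-concavity cannot be weakened to unimodality.
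\end{abstract}

\section{Introduction}\label{s1}

The frequency $u$ of an allele subject to migration and selection is classically modelled by a reaction-diffusion equation. The reaction term is the product of a sign-changing weight, which describes the habitat, and a nonlinearity $g\colon[0,1]\to\mathbb{R}$ such that
\[
g(0)=g(1)=0,\qquad g(s)>0\quad\text{for }0<s<1. \leqno{(g_*)}
\]
For a recessive allele one has $g(s)=s^2(1-s)$, which motivates the condition
\[
\lim_{s\to0^+}g(s)/s=0. \leqno{(g_0)}
\]
Pairs of positive steady states for such nonlinearities go back to Rabinowitz \cite{Ra} for the Dirichlet problem and to Lou, Ni and Su \cite{LNS} for the Neumann problem.

More steady states appear when the favourable regions are separated by strongly unfavourable ones. In dimension one this leads to the problem
\[
\begin{cases}
u''+\bigl(\lambda a^+(t)-\mu a^-(t)\bigr)g(u)=0,\\
u(0)=0\ \text{ or }\ u'(0)=0,\qquad u(T)=0\ \text{ or }\ u'(T)=0,
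\end{cases}\leqno{\Pb}
\]
where $\lambda,\mu>0$ and one of the four boundary conditions is fixed. A Carath\'eodory solution is called \emph{positive} if $0<u<1$ on $\oo{0,T}$. Our starting point is the main result of \cite{FS}.

\begin{theorem}[Feltrin and Sovrano, 2018]\label{thFS}
Assume that $g$ is locally Lipschitz and satisfies $(g_*)$, $(g_0)$, and that $a\in L^1(0,T)$ has two positive humps with a negative one between them. If $\lambda$ is large and $\mu$ exceeds a constant depending on $\lambda$, then $\Pb$ has at least eight positive solutions.
\end{theorem}

The extension to $m$ humps, conjectured in \cite{FS}, was obtained by degree theory in \cite{BFS}, for periodic, Dirichlet and Neumann conditions.

\begin{theorem}[Boscaggin, Feltrin and Sovrano, 2020]\label{thBFS}
Assume that $g$ is continuous and satisfies $(g_*)$, $(g_0)$ and $\limsup_{s\to1^-}g(s)/(1-s)<+\infty$, and that $a$ has $m$ positive humps separated by negative ones. If $\lambda$ is large and $\mu$ exceeds a constant depending on $\lambda$, then there are at least $3^m-1$ positive solutions.
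\end{theorem}

For the Neumann problem with $g(s)=s^2(1-s)$ and a symmetric step weight, Feltrin, Sovrano and Tellini \cite{FST} found the value of $\lambda$ which, for large $\mu$, separates non-existence from the existence of at least eight solutions. All these multiplicity results are lower bounds. Feltrin and Troestler \cite{FT} asked whether bounds of this kind are optimal. They gave a positive answer for superlinear nonlinearities such as $s^p$ and weights such as the sine, where the number is $2^m-1$. Their assumption $g'(s)>g(s)/s$ is incompatible with $(g_*)$.

Our aim is an exact count for $\Pb$. We require that
\begin{itemize}
\item[$(g_1)$] \textit{$g\in\mathcal{C}^1([0,1])\cap\mathcal{C}^2(\oo{0,1})$, with $(g'/g)'\le0$ and $(sg'/g)'<0$ on $\oo{0,1}$, and the functions $sg'/g$ and $s^2g''/g$ are bounded near $s=0$.}
\end{itemize}
Every $g(s)=s^p(1-s)^q$ with $p>1$ and $q\ge1$ satisfies $(g_*)$, $(g_0)$ and $(g_1)$. For smooth weights our result reads as follows.

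\begin{theorem}\label{thintro}
Let $g$ satisfy $(g_*)$, $(g_0)$ and $(g_1)$. Let $a\in\mathcal{C}^1([0,T])$ change sign and have only simple zeros. Assume that $\log a$ is concave on each of the $m$ components of $\{a>0\}$. Then there are $\lambda^*,K>0$ such that, whenever
\[
\lambda\ge\lambda^*\quad\text{and}\quad\mu\ge K\lambda,
\]
problem $\Pb$ has exactly $3^m-1$ positive solutions. All are non-degenerate, and exactly $2^m-1$ are linearly stable. If $\lambda<\lambda^*$, there are at most $3^{m-1}-1$ positive solutions for all large $\mu$.
\end{theorem}

The general statement, Theorem~\ref{thmain}, allows an arbitrary integrable negative part and gives the count for every $\lambda>0$. Unlike Theorems~\ref{thFS} and~\ref{thBFS}, it has hypotheses on the shape of $g$ and $a^+$. Some such restriction is unavoidable: two monotone humps can already produce $24$ solutions.

As $\mu\to+\infty$ the problem splits into one problem on each hump, as in \cite{BFS,FT}. The main difficulty is to count the solutions of these non-autonomous problems. The usual hypothesis for this purpose is that the coefficient be even and monotone on each half of the interval (see \cite{Ko,KO}); for pure powers, non-symmetric weights are treated in \cite{Kw}. We follow the continuation scheme of Korman, Li and Ouyang \cite{KLO} and of Ouyang and Shi \cite{OS}, who also use the monotonicity of $sg'/g$. In this scheme one shows that, at a degenerate solution, the linearized problem has a solution of one sign and the solution curve turns to the right. Our main contribution is to prove both facts for every log-concave weight and all Robin conditions. The Robin conditions also let us apply the result directly to the restrictions of solutions of $\Pb$, which gives the uniformity in $\lambda$.

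Section~\ref{s2} analyses a single hump, then the regime of large $\mu$, and ends with the main theorem. Section~\ref{s3} contains examples and open questions. The lemmas on the linearized equation are proved in the Appendix.

\section{Exact multiplicity of positive solutions}\label{s2}

From now on $g$ satisfies $(g_*)$, $(g_0)$, $(g_1)$ and is extended by zero outside $[0,1]$. We set
\[
f(s):=\frac{g(s)}{s},\qquad k(s):=\frac{sf'(s)}{f(s)}=\frac{sg'(s)}{g(s)}-1,\qquad \ell(s):=-sk'(s),
\]
and $f(0):=0$. By $(g_1)$,
\begin{equation}\label{ell}
\ell>0,\qquad \ell+k+1\ge0,\qquad s^2g''/g=k^2+k-\ell .
\end{equation}
The number $p:=1+k(0^+)$ is finite, and $p>1$ by $(g_0)$. Fix $s_0\in\oo{0,1}$ with $k_0:=k(s_0)>0$. Then
\begin{equation}\label{power}
\theta^{p-1}\le f(\theta s)/f(s)\le\theta^{k(s)}\le\theta^{k_0},\qquad 0\le\theta\le1,\quad 0<s\le s_0 .
\end{equation}
We also fix $s_1\in\oo{0,1}$ such that $g'\le0$ on $[s_1,1]$.

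On the weight $a\in L^1(0,T)$ we assume the following.
\begin{itemize}
\item[$(a_*)$] \textit{$[0,T]$ is divided into finitely many compact intervals, at least two, on which alternately $a\ge0$ and $a\le0$ a.e., and $a\not\equiv0$ on each of them.}
\end{itemize}
The intervals $I_1,\dots,I_m$ of the first kind are the \emph{humps}, the others are the \emph{negative intervals}, and the division points in $\oo{0,T}$ are the \emph{junctions}. We take the humps as large as possible, so that $a^-$ has positive integral on every neighbourhood of a junction. Our shape condition is
\begin{itemize}
\item[$(a_1)$] \textit{on each hump, $a$ agrees a.e.\ with a log-concave function.}
\end{itemize}
Log-concave functions may vanish outside a subinterval, so neutral zones at the ends of a hump are allowed. The next condition is used only for the uniformity as $\lambda\to+\infty$.
\begin{itemize}
\item[$(a_2)$] \textit{For each junction $\sigma$ there are $\gamma\ge0$ and $C\ge1$ such that $C^{-1}|t-\sigma|^\gamma\le|a(t)|\le C|t-\sigma|^\gamma$ a.e.\ near $\sigma$.}
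\end{itemize}

Given a solution of $u''+q(t)g(u)=0$ with separated linear boundary conditions, let $\nu_1<\nu_2<\dots$ be the eigenvalues of $-\varphi''-qg'(u)\varphi=\nu\varphi$ with the same conditions. The solution is \emph{non-degenerate} if no $\nu_i$ is zero, \emph{stable} if $\nu_1>0$ and \emph{unstable} if $\nu_1<0$. Its \emph{Morse index} is the number of negative $\nu_i$.

\begin{remark}\label{remQ}
For a positive solution put $F:=qf(u)$ and $\Theta:=u'/u$, so that $\Theta'=-\Theta^2-F$. If $J$ is a compact subinterval and $\varphi\in H^1(J)$ vanishes where $u$ does, an integration by parts gives
\[
Q_J(\varphi):=\int_J\bigl((\varphi'-\Theta\varphi)^2-Fk(u)\varphi^2\bigr)
=\int_J\bigl(\varphi'^2-qg'(u)\varphi^2\bigr)-\bigl[\Theta\varphi^2\bigr]_{\partial J},
\]
where the boundary term is zero at a zero of $u$. Thus $Q_J$ is the quadratic form of the linearization on $J$, for the linear boundary conditions that $u$ itself satisfies on $\partial J$. It is additive with respect to $J$. \hfill$\lhd$
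\end{remark}

\subsection{Analysis on a single hump}

Let $h\not\equiv0$ be a log-concave weight on a compact interval, which we take to be $[0,1]$. Consider
\begin{equation}\label{one}
\begin{cases}
u''+\lambda h(t)g(u)=0,\\
u(0)\cos\alpha=u'(0)\sin\alpha,\qquad u(1)\cos\beta=-u'(1)\sin\beta,
\end{cases}
\end{equation}
where $\alpha,\beta\in[0,\pi/2]$ are not both $\pi/2$. A nontrivial solution is concave and positive on $\oo{0,1}$, and $u'=0$ at its maximum. Hence $\max u<1$, by uniqueness for the Cauchy problem.

\begin{proposition}\label{prone}
There is $\Lambda>0$ such that \eqref{one} has no positive solution for $\lambda<\Lambda$, exactly one for $\lambda=\Lambda$, and exactly two for $\lambda>\Lambda$. Every positive solution has $\nu_2>0$. The solution for $\lambda=\Lambda$ has $\nu_1=0$, while for $\lambda>\Lambda$ one solution is stable and the other is unstable.
\end{proposition}

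\begin{proof}
The inequality $\nu_2>0$ is Lemma~\ref{A1}. Let $u(\cdot;\lambda,r)$ solve the equation with $(u,u')(0)=r(\sin\alpha,\cos\alpha)$. The positive solutions correspond to the set $\mathcal{S}$ of zeros of $\Psi(\lambda,r):=u(1)\cos\beta+u'(1)\sin\beta$ with $\lambda,r>0$.

\step{Step 1. The components of $\mathcal{S}$.}
The set $\mathcal{S}$ is not empty, since the energy functional is coercive and has a negative minimum for large $\lambda$. The Green function gives $\|u\|_{\mathcal{C}^1}\le C\lambda\|g(u)\|_\infty$, and so $1\le C\lambda\max_{[0,\|u\|_\infty]}f$. Therefore $\lambda$ is bounded away from zero on $\mathcal{S}$ and, by $(g_0)$, each set $\mathcal{S}\cap\{\lambda\le L\}$ is compact.

At a non-degenerate solution, $\partial_r\Psi\ne0$. At a degenerate one, $\nu_1=0$, with eigenfunction $w>0$. There $\partial_\lambda\Psi\ne0$, for otherwise testing the equation of $\partial_\lambda u$ with $w$ would give $\int hg(u)w=0$. So $\mathcal{S}$ is a one-dimensional $\mathcal{C}^1$ manifold, and the degenerate solutions are the critical points of $\lambda$ on it.

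By Lemma~\ref{A3}, each critical point is a strict local minimum of $\lambda$, with stable solutions on the side where $r$ is larger and unstable ones on the other side. Thus no component is a closed curve. On each component $\lambda\to+\infty$ at both ends, and there is exactly one critical point. From it issue a stable arc and an unstable arc, both parametrized by $\lambda$ up to $+\infty$.

\step{Step 2. There is only one component.}
First let $\alpha,\beta>0$. Then $|u'|\le\max\{\cot\alpha,\cot\beta\}$, so $\lambda\int hg(u)$ is bounded on $\mathcal{S}$. Along a stable arc, the derivative $z$ of $u$ with respect to $\lambda$ solves $-z''-\lambda hg'(u)z=hg(u)$, whence $z\ge0$. Consequently $u\to1$ uniformly on the support of $h$ as $\lambda\to+\infty$.

If there were two components, for large $\lambda$ we would have distinct solutions $u,v$, both larger than $s_1$ on that support. Since $f$ is strictly decreasing on $[s_1,1]$, this contradicts the identity of Brezis and Oswald \cite{BO},
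\[
\int_0^1\Bigl[\Bigl(u'-\frac uv v'\Bigr)^2+\Bigl(v'-\frac vu u'\Bigr)^2\Bigr]=\lambda\int_0^1h\,\bigl(f(u)-f(v)\bigr)(u^2-v^2).
\]
If $\alpha\beta=0$, two components would give two stable solutions for the same $\lambda$. They would persist for nearby positive $\alpha,\beta$, which we have just excluded.
\end{proof}

On each hump $I_i$ we consider the \emph{limit problem} $(\mathscr{L}_i)$. It consists of the equation $u''+\lambda a(t)g(u)=0$, the condition $u=0$ at the junctions, and the condition of $\Pb$ at $0$ or $T$ if that point belongs to $I_i$. Under $(a_1)$ it has the form \eqref{one}, and we denote its threshold by $\Lambda_i$.

\subsection{Analysis for large $\mu$}

We call a sequence of positive solutions $u_n$ of $(\mathscr{P}_{\lambda_n,\mu_n})$ \emph{admissible} if $\mu_n/\lambda_n\to+\infty$ and one of the following holds:
\begin{itemize}
\item $\lambda_n\to\lambda\in\oo{0,+\infty}$, with $\lambda_n\ge\lambda$ if $\lambda\in\{\Lambda_1,\dots,\Lambda_m\}$;
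\item $\lambda_n\to+\infty$ and $(a_2)$ is satisfied.
\end{itemize}
We pass to subsequences without relabelling, and $c,C$ denote positive constants independent of $n$. Every positive solution is concave on the humps, is convex on the negative intervals, and satisfies $u'(0)\ge0\ge u'(T)$ and $\max u<1$.

\begin{lemma}\label{small}
An admissible sequence tends to zero uniformly on the negative intervals.
\end{lemma}

\begin{proof}
The maximum on a negative interval is attained at a junction. Up to a reflection, suppose by contradiction that $J=[\sigma,\tau]$ is a negative interval, $\sigma$ is a junction and $u_n(\sigma)\ge2\delta>0$.

We claim that $u_n\ge\delta$ on a fixed interval $[\sigma,\sigma+d]\subseteq J$ for large $n$. For small $r>0$ the mean value theorem gives
\[
D_n:=|u_n'(\sigma)|\le\frac1r+C\lambda_n\int_{\sigma-r}^{\sigma}a^+ .
\]
If $\lambda_n$ is bounded, the claim follows by convexity. Otherwise, choose $d$ so that $(a_2)$ applies on $[\sigma,\sigma+d]$. Taking $r=\lambda_n^{-1/(2+\gamma)}$, we get $D_n^{2+\gamma}\le C\lambda_n$. If $u_n$ descended from $2\delta$ to $\delta$ within $[\sigma,\sigma+d]$, it would do so on an interval of length at least $\delta/D_n$, with $-D_n\le u_n'\le0$. Integrating the equation there gives $D_n\ge c\mu_nD_n^{-1-\gamma}$, so $\mu_n\le C\lambda_n$. This is false for large $n$, and the claim is proved.

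Take a compact interval $J'\subset\oo{\sigma,\sigma+d}$ with $\int_{J'}a^->0$. By convexity $u_n'$ is bounded on $J'$, and so $\int_{J'}a^-g(u_n)\to0$. Hence $\max_{J'}u_n\to1$. As $1-u_n$ is concave and non-negative, $u_n\to1$ uniformly on $J$.

Let $t_n$ be the last point of $[0,\sigma]$ where $u_n'\ge0$. For large $n$ we have $u_n>s_1$ on $[t_n,\tau]$. Wherever $u_n\ge s_1$,
\[
\bigl(u_n'/g(u_n)\bigr)'\ge\mu_na^--\lambda_na^+ .
\]
Thus $u_n'/g(u_n)\ge\mu_n\int_Ja^--\lambda_n\int_0^Ta^+>0$ at $\tau$, and beyond $\tau$ for as long as $u_n\ge s_1$. So $u_n$ keeps increasing and $u_n'(T)>0$, a contradiction.
\end{proof}

For a hump $I$ put $M_n:=\max_Iu_n$, and let $Q_I$ be the form associated with $u_n$. We say that $I$ is of
\begin{itemize}
\item \emph{type $0$} if $M_n\to0$ and $\lambda_nf(M_n)\to0$;
\item \emph{type $1$} if, for large $n$, $Q_I$ is positive definite on a subspace of codimension one and is negative at some function vanishing at the junctions;
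\item \emph{type $2$} if, for large $n$, $Q_I$ is positive definite.
\end{itemize}

\begin{proposition}\label{prindex}
Assume $(a_*)$ and $(a_1)$, and let $u_n$ be admissible. Along a subsequence, every hump is of type $0$, $1$ or $2$, and not all are of type $0$. For large $n$, the solution $u_n$ is non-degenerate and its Morse index is the number of humps of type $1$.

If $\lambda_n\to\lambda<+\infty$, then $u_n$ converges on $I_i$ to a solution $U_i$ of $(\mathscr{L}_i)$. The type of $I_i$ is $0$ if $U_i\equiv0$, it is $1$ if $U_i$ is unstable, and it is $2$ if $U_i$ is positive and stable.
\end{proposition}

\begin{proof}
Whenever $u_n<M_n$ at the junctions of a hump $I$, concavity shows that $u_n|_I$ solves a problem of the form \eqref{one}. We call it the \emph{induced problem}. By Proposition~\ref{prone}, $Q_I$ is then positive definite on a subspace of codimension one.

\step{Step 1. Types for bounded $\lambda_n$.}
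By Lemma~\ref{small}, $u_n\to U_i$ in $\mathcal{C}^1(I_i)$, where $U_i$ solves $(\mathscr{L}_i)$. If $U_i\equiv0$, the type is $0$. Otherwise $U_i$ is positive, and the angles of the induced problems converge from above to those of $(\mathscr{L}_i)$. If $U_i$ is unstable or stable, the continuity of $\nu_1$ gives type $1$ or $2$, respectively. If $U_i$ is degenerate, then $\lambda_n\ge\lambda=\Lambda_i$, and case (b) of Lemma~\ref{A3} gives type $1$ or $2$.

\step{Step 2. Types for $\lambda_n\to+\infty$.}
Fix a compact interval $I'$ in the interior of the support of $a|_I$. By concavity, $u_n\ge cM_n$ and $|u_n'|\le CM_n$ on $I'$. Hence
\begin{equation}\label{flux}
\lambda_n\int_{I'}a\,g(u_n)\le CM_n .
\end{equation}

Suppose that $M_n\ge c$. Then \eqref{flux} implies $u_n\to1$ uniformly on $I'$, and the induced problem is defined by Lemma~\ref{small}. We use the classical fact that a solution lies between well-ordered lower and upper solutions \cite{DH}. Let $\underline u$ be a positive solution of the Dirichlet problem on $I'$ for some fixed parameter $\lambda'$, extended by zero. For the induced boundary conditions and any parameter at least $\lambda'$, it is a lower solution, and $1$ is an upper solution. So the threshold of the induced problem is at most $\lambda'<\lambda_n$, and $u_n|_I$ is non-degenerate.

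If $u_n|_I$ were unstable, with first eigenfunction $\varphi>0$, then for small $\varepsilon>0$ the function $u_n-\varepsilon\varphi\ge\underline u$ would be an upper solution and $u_n+\varepsilon\varphi\le1$ a lower solution. The induced problem would have three positive solutions, against Proposition~\ref{prone}. So $I$ is of type $2$.

Suppose now that $M_n\to0$. By \eqref{flux} and \eqref{power} we may assume $\lambda_nf(M_n)\to L<+\infty$. If $L=0$, the type is $0$. Let $L>0$. By \eqref{power}, $v_n:=u_n/M_n\to V$ in $\mathcal{C}^1(I)$, where
\[
V''+La(t)V^p=0,\qquad V\ge0,\qquad \max V=1 .
\]
We show that $V$ vanishes at the junctions of $I$. If not, by convexity and $(a_2)$ there is a fixed interval, inside an adjacent negative interval, on which $v_n\ge c$ and $a^-\ge c$. There $u_n\le s_0$, so \eqref{power} gives $v_n''\ge K_nv_n^{1+k_0}$, with $K_n=c\mu_nf(M_n)\to+\infty$. We apply the Keller--Osserman argument. Moving from the midpoint $t_*$ in a direction in which $v_n$ increases, we have
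\[
v_n'^2\ge cK_n\bigl(v_n^{2+k_0}-v_n(t_*)^{2+k_0}\bigr).
\]
This bounds the length of the interval by $CK_n^{-1/2}$, a contradiction.

In particular, the induced problem is defined. Since $\lambda_ng'(u_n)\to pLV^{p-1}$ uniformly on $I$, we get $Q_I(V)\to(1-p)\int_IV'^2<0$. So $I$ is of type $1$.

\step{Step 3. An estimate for humps of type $0$.}
Let $I$ be such a hump, and let $\hat t$ be a maximum point of $u_n$ on $I$. If $u_n'(\hat t)\ne0$, then $\hat t$ is a junction with a negative interval $J$, and $u_n$ increases across $I\cup J$ in the direction from $I$ to $J$. If $u_n'(\hat t)=0$, then $|u_n'|\le C\lambda_nf(M_n)M_n=o(M_n)$ on $I$. By convexity, $u_n\ge M_n/2$ on $I\cup J$ for any adjacent negative interval $J$.

In both cases $u_n\ge M_n/2$ on $J$, and $u_n\ge u_n(t)/2$ between any $t\in I$ and any point of $J$. Integrating $(\varphi/u_n)'=(\varphi'-\Theta\varphi)/u_n$, we find
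\[
\max_I|\varphi|\le2\min_J|\varphi|+2\int_{I\cup J}|\varphi'-\Theta\varphi| .
\]
By \eqref{power} and Lemma~\ref{small}, $\int_IF\le C\lambda_nf(M_n)$ and $\int_J|F|\ge c\mu_nf(M_n)$. Hence, uniformly in $\varphi$,
\begin{equation}\label{absorb}
\int_IF\varphi^2\le o(1)\Bigl(\int_{I\cup J}(\varphi'-\Theta\varphi)^2+\int_J|F|\varphi^2\Bigr).
\end{equation}
If all humps were of type $0$, the choice $\varphi=u_n$ would give $\int_0^Tu_n'^2=\int_0^TFu_n^2<0$, which is absurd.

\step{Step 4. The Morse index.}
Let $E$ be the union of the negative intervals and the humps of type $0$. On $E$ we have $k_0\le k(u_n)\le p-1$. By \eqref{absorb}, the contribution of $E$ to $Q_{[0,T]}(\varphi)$ is at least
\[
\frac12\int_E(\varphi'-\Theta\varphi)^2+\frac{k_0}{2}\int_EF^-\varphi^2,
\]
which vanishes only if $\varphi\equiv0$ on $E$. If there are $\kappa$ humps of type $1$, it follows that $Q_{[0,T]}$ is positive definite on a subspace of codimension at most $\kappa$. The negative directions on these humps, extended by zero, span a $\kappa$-dimensional space on which it is negative definite. Hence exactly $\kappa$ eigenvalues are negative and none is zero.
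\end{proof}

The last ingredient is a continuation from $\mu=+\infty$, in the spirit of \cite{FT}. It does not use $(a_1)$.

\begin{proposition}\label{prglue}
Assume $(a_*)$ and fix $\lambda>0$. For each $i$, let $U_i$ be zero or a non-degenerate positive solution of $(\mathscr{L}_i)$, with not all $U_i$ zero. Let $U:=U_i$ on $I_i$ and $U:=0$ elsewhere. Then for large $\mu$ there is a positive solution $u_\mu$ of $\Pb$ such that $u_\mu\to U$ uniformly as $\mu\to+\infty$.

Moreover, if $\mu_n\to+\infty$ and $u_n,v_n$ are positive solutions of $(\mathscr{P}_{\lambda,\mu_n})$ converging uniformly to $U$, then $u_n=v_n$ for large $n$.
\end{proposition}

\begin{proof}
\textit{Step 1. Existence.}
The zero solution of $(\mathscr{L}_i)$ is also non-degenerate. Let $e=(e_\sigma)$ be a vector indexed by the junctions, in a small closed cube centred at the origin. The implicit function theorem gives solutions $U_i(\cdot;e)<1$ on the humps, with values $e_\sigma$ at the junctions and the prescribed conditions at $0,T$. They depend continuously on $e$ in $\mathcal{C}^1$, and $U_i(\cdot;0)=U_i$.

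Let $\hat g$ be continuous, odd and strictly increasing, equal to $g$ on $[0,s_0]$ and affine beyond $s_0$. On a negative interval $J$ we solve $v''=\mu a^-\hat g(v)$, with $v'=U_i'(\cdot;e)$ at the junctions and the prescribed conditions at $0,T$. The associated functional is coercive and strictly convex. So $v$ exists, is unique, and depends continuously on $e$.

Testing with $v$ gives $\int_Jv'^2+\mu\int_Ja^-\hat g(v)v\le C\|v\|_\infty$. Thus $v$ is bounded in $H^1$, and every limit as $\mu\to+\infty$ vanishes on the support of $a^-|_J$, which contains the junctions of $J$. The convex function $|v|$ attains its maximum at a junction. Therefore $\|v\|_\infty\to0$, uniformly in $e$.

For large $\mu$, the map $e\mapsto(v(\sigma))$ sends the cube into itself, and so has a fixed point. This yields a solution $u_\mu$ of $u''+\lambda a^+g(u)-\mu a^-\hat g(u)=0$ satisfying the boundary conditions, with $u_\mu\to U$. Testing with its negative part gives $u_\mu\ge0$. Hence $u_\mu$ solves $\Pb$ for large $\mu$, and it is positive by uniqueness for the Cauchy problem.

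\step{Step 2. Uniqueness.}
Suppose $u_n\ne v_n$ and put $w_n:=(u_n-v_n)/\|u_n-v_n\|_\infty$. Then
\[
w_n''+(\lambda a^+-\mu_na^-)q_nw_n=0,\qquad q_n:=\int_0^1g'\bigl(v_n+\theta(u_n-v_n)\bigr)\,d\theta .
\]
On the negative intervals $q_n\ge f(u_n)\ge0$, since $f$ increases on $[0,s_0]$. So $|w_n|$ is convex there. The derivatives $w_n'$ are bounded on the humps and hence, by this convexity and the boundary conditions, on $[0,T]$. Thus $w_n\to w\not\equiv0$ uniformly, and $\mu_n\int a^-q_n|w_n|\le C$.

Let $\sigma$ be a junction of a hump with $U_i\not\equiv0$, say the left end of the negative interval $J$. For every small $\varepsilon>0$,
\[
\mu_n\int_\sigma^{\sigma+\varepsilon}a^-q_n\ge\frac{u_n'(\sigma+\varepsilon)-u_n'(\sigma)}{\max_Ju_n}\to+\infty,
\]
because the numerator tends to $-U_i'(\sigma)>0$. Therefore $w(\sigma)=0$. By non-degeneracy, $w\equiv0$ on all such humps. On a component $E$ of the complement of these humps,
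\[
\int_Ew_n'^2\le\bigl[w_nw_n'\bigr]_{\partial E}+\lambda\int_Ea^+q_nw_n^2\to0 .
\]
So $w\equiv0$ on $[0,T]$, a contradiction.
\end{proof}

\subsection{Main result}

Recall that $\Lambda_i$ is the threshold of $(\mathscr{L}_i)$. We set
\[
j(\lambda):=\#\{i\colon\Lambda_i\le\lambda\},\qquad\lambda^*:=\max_i\Lambda_i .
\]
Theorem~\ref{thintro} is a special case of the following result.

\begin{theorem}\label{thmain}
Let $g$ satisfy $(g_*)$, $(g_0)$, $(g_1)$, and let $a\in L^1(0,T)$ satisfy $(a_*)$, $(a_1)$. For every $\lambda>0$ there is $\mu^*(\lambda)>0$ such that, for $\mu\ge\mu^*(\lambda)$, problem $\Pb$ has exactly $3^j-1$ positive solutions, where $j=j(\lambda)$. All are non-degenerate. Exactly $2^j-1$ are stable and, for $1\le\kappa\le j$, exactly $\binom j\kappa2^{j-\kappa}$ have Morse index $\kappa$.

If $(a_2)$ also holds, there is $K>0$ such that one can take $\mu^*(\lambda)=K\lambda$ for all $\lambda\ge\lambda^*$.
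\end{theorem}

\begin{proof}
For the first assertion, given $\lambda_0>0$, let $\mathcal{J}:=[\lambda_0,\lambda_0+\varepsilon]$, with $\varepsilon>0$ so small that $j$ is constant on $\mathcal{J}$. For the second, let $\mathcal{J}:=[\lambda^*,+\infty\mathclose{[}$. In both cases, every sequence of positive solutions with $\lambda_n\in\mathcal{J}$ and $\mu_n/\lambda_n\to+\infty$ has an admissible subsequence.

Arguing by contradiction with Lemma~\ref{small} and Proposition~\ref{prindex}, we find $K>0$ with the following property. For $(\lambda,\mu)$ in the connected set
\[
\mathcal{R}:=\{(\lambda,\mu)\colon\lambda\in\mathcal{J},\ \mu\ge K\lambda\},
\]
every positive solution is non-degenerate, is at most $1/2$ on the negative intervals, and satisfies $\|u\|_\infty+\lambda f(\|u\|_\infty)\ge1/K$. The last two facts prevent convergence to $1$ or to $0$ for bounded parameters. So the positive solutions with parameters in a compact subset of $\mathcal{R}$ form a compact set in $\mathcal{C}^1$. By the implicit function theorem, the number of positive solutions of each Morse index is finite and constant on $\mathcal{R}$.

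To compute it, fix $\lambda$ in the interior of $\mathcal{J}$ and let $\mu\to+\infty$. By Proposition~\ref{prone}, $j$ of the limit problems have one stable and one unstable positive solution, both non-degenerate, and the others have none. This gives $3^j-1$ nonzero profiles $U$. By Lemma~\ref{small} and Proposition~\ref{prindex}, every positive solution is close to one of them for large $\mu$. By Proposition~\ref{prglue}, there is exactly one solution for each profile. By Proposition~\ref{prindex}, its Morse index is the number of unstable $U_i$, and the stated numbers follow.
\end{proof}

\section{Discussion: examples and open questions}\label{s3}

The numerical example in \cite{FS} is the Neumann problem with $a(t)=\sin(\pi t)$ on $[0,3]$ and $g(s)=s^2(1-s)$. All our hypotheses hold, and $\Lambda_1=\Lambda_2=\lambda^*$ by symmetry. For $\lambda<\lambda^*$ and large $\mu$ there is no positive solution. For $\lambda\ge\lambda^*$ and $\mu\ge K\lambda$ there are exactly eight: three are stable, four have Morse index one, and one has Morse index two. Thus the bound in Theorem~\ref{thFS} is optimal.

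In general, under the hypotheses of Theorem~\ref{thmain}, the non-existence for large $\mu$ predicted in \cite[Conjecture~1]{FS} holds precisely when $\lambda<\min_i\Lambda_i$. The linear threshold gives a statement about a fixed habitat. If $(a_2)$ holds and $q=a^+-K'a^-$ with $K'\ge K$, then $du''+q(t)g(u)=0$ has exactly $3^m-1$ positive solutions for every diffusion rate $0<d\le1/\lambda^*$.

The upper bound $3^m-1$ does not extend to all the weights of Theorem~\ref{thFS}, nor to all parameters. Our first example is in the tradition of Moore and Nehari \cite{MN}.

\begin{remark}[Monotone humps are not enough]
Let $h_\varepsilon:=\varepsilon^{-2}$ on $[0,\varepsilon]$ and $h_\varepsilon:=1$ on $\mathopen{]}\varepsilon,1]$. Fix $\lambda$ above the thresholds of \eqref{one} for $h\equiv1$, $\alpha=0$ and $\beta\in\{0,\pi/2\}$. Let $V(\cdot;r)$ solve $V''+\lambda g(V)=0$, $V(0)=0$, $V'(0)=r$. The function equal to $V(t/\varepsilon;r)$ on $[0,\varepsilon]$ and to $V(1-t;s)$ on $[\varepsilon,1]$ solves the Dirichlet problem with weight $h_\varepsilon$ if and only if
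\[
V(1;r)=V(1-\varepsilon;s),\qquad V'(1;r)=-\varepsilon V'(1-\varepsilon;s).
\]
For $\varepsilon=0$ we exhibit four solutions of this system. In two of them, $r=0$ and $s$ is the initial slope of a positive solution with $\beta=0$. In the other two, $r=s$ is the initial slope of a positive solution with $\beta=\pi/2$.

The Jacobian is $\pm\partial_rV'(1;r)\,\partial_sV(1;s)$. In each case one factor is nonzero by Proposition~\ref{prone}. The other is $\partial_rV'(1;0)=1$ in the first case. In the second it is $\partial_sV(1;s)=s/(\lambda g(V(1;s)))$, by conservation of energy.

So for small $\varepsilon$ there are four non-degenerate positive solutions. If all humps of $a$ are translates of $h_\varepsilon$, Proposition~\ref{prglue} gives at least $5^m-1$ positive solutions of the Dirichlet problem $\Pb$ for all large $\mu$. \hfill$\lhd$
\end{remark}

\begin{remark}[The restriction on $\mu$ is needed]
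Take $g(s)=s^2(1-s)^2$, $a(t)=-\sin(\pi t)$ on $[0,3]$ and Neumann conditions, so that $3^m-1=2$. The substitution $u\mapsto1-u$ gives the problem with weight $\sin(\pi t)$ and with $\lambda,\mu$ exchanged. By Theorem~\ref{thmain}, there are eight positive solutions when $\mu$ and $\lambda/\mu$ are large. \hfill$\lhd$
\end{remark}

We leave two questions open. The first is whether the example of \cite{FS} has at most eight positive solutions for all $\lambda,\mu>0$. The second is whether the condition $(g'/g)'\le0$ can be removed from Proposition~\ref{prone}; within Lemma~\ref{A2} it is used in only one of three cases.

\appendix
\section{Appendix: technical lemmas}

Let $u$ be a positive solution of \eqref{one}. In Sections~\ref{sA1} and~\ref{sA2} we absorb $\lambda$ into $h$ and assume that $h>0$ on $\oo{0,1}$. This is not restrictive. Indeed, $u$ solves a problem of the same form on the support of $h$. Outside the support, a solution of the linearized problem is locally proportional to $u$, and the integrand of $Q$ is the square $(\varphi'-\Theta\varphi)^2$. So both lemmas pass from the support to $[0,1]$.

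Now $h$ is locally Lipschitz on $\oo{0,1}$, with finite limits at the endpoints, and $b:=h'/h$ (right derivative) is non-increasing. The function $u'$ has a unique zero $\hat t\in[0,1]$, and $\Theta=u'/u$ is decreasing. When $g,k,\ell$ appear as functions of $t$, they are evaluated at $u(t)$.

Let $w\not\equiv0$ solve $w''+hg'(u)w=0$ with the boundary conditions of \eqref{one}. The Wronskians
\[
W:=u'w'+hgw,\qquad N:=uw'-u'w
\]
satisfy
\begin{equation}\label{WN}
W'=b\,hgw,\qquad N'=-k\,hgw .
\end{equation}
At each endpoint $(w,w')=\omega\,(u,u')$, where $\omega\ne0$ has the sign of $w$ nearby. Thus
\begin{equation}\label{ends}
N=0\quad\text{and}\quad W=\omega\,(u'^2+hgu)\qquad\text{at the endpoints.}
\end{equation}

\subsection{The second eigenvalue}\label{sA1}

\begin{lemma}\label{A1}
Every positive solution of \eqref{one} has $\nu_2>0$.
\end{lemma}

\begin{proof}
Suppose not. By the min-max principle, the weighted problem $-w''-hg'(u)w=\nu hf(u)w$ has second eigenvalue $-\vartheta\le0$. Its eigenfunction $w$ has exactly one zero $t_0\in\oo{0,1}$.

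Replace $h$ by $hu^\vartheta$ and $g(s)$ by $s^{-\vartheta}g(s)$. The product $hg(u)$ is unchanged, $b$ becomes $b+\vartheta\Theta$, $k$ becomes $k-\vartheta$, and $w$ solves the new linearized problem. The functions $b(t)$ and $k(s)$ are still non-increasing, and we shall use no other shape condition.

Up to a reflection and a change of sign, $t_0\le\hat t$, with $w<0$ on $\oo{0,t_0}$ and $w>0$ on $\oo{t_0,1}$. Since $N(0)=0<N(t_0)$, \eqref{WN} shows that $k(s)$ is positive somewhere, hence for all small $s$. In particular, $g(s)=O(s)$ still holds at zero.

\step{Step 1. Signs at $\hat t$.}
By \eqref{ends}, $W(0)<0$. If $t_0=\hat t$, then $W(t_0)=0<W(1)$. By \eqref{WN}, $b$ would be negative somewhere before $t_0$ and positive somewhere after it, which is impossible. So $t_0<\hat t$ and $W(t_0)>0$.

Let $t_1$ be the last zero of $W$ in $\oo{0,t_0}$. By \eqref{WN} and monotonicity, $b<0$ on $\oo{t_1,1}$. Put $b_0:=-b(t_0)>0$ and $A:=-\int_{t_1}^{\hat t}hgw$. Since $(b+b_0)w\le0$,
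\begin{equation}\label{WA}
0\le W(\hat t)\le b_0A .
\end{equation}
From $W(t_1)=0$ we get
\begin{equation}\label{Nt1}
N(t_1)>\Bigl(-\frac{hw}{u'}\,ug\Bigr)(t_1)>0 .
\end{equation}
If $k(u(t_0))\ge0$, then $N(\hat t)\ge N(t_1)+k(u(t_0))A>0$. Otherwise $N$ increases on $[t_0,\hat t]$, and again $N(\hat t)>0$. By \eqref{ends}, $\hat t<1$. Hence $W(\hat t)>0$ and $A>0$, and we can define $z_0:=N(\hat t)/W(\hat t)>0$.

\step{Step 2. The increasing part of $u$.}
Put $\rho:=u(\hat t)$, and let a bar denote the mean over $\oo{0,\rho}$ with respect to $g(s)\,ds$. We claim that
\begin{equation}\label{z0}
b_0z_0>\max\{\bar k,0\}.
\end{equation}
We may assume $\bar k>0$. Define $\psi(u(t)):=-h(t)w(t)/u'(t)$ for $t_1\le t<\hat t$, and $\psi(s):=\psi(u(t_1))$ for $s<u(t_1)$. Since $(-w/u')'=-W/u'^2$ and $h$ decreases after $t_1$, the function $\psi$ is positive and non-increasing on $\oo{0,u(t_0)}$. It is negative on $\oo{u(t_0),\rho}$.

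Note that $\int_0^skg=sg(s)-2\int_0^sg\le sg(s)$. Changing variables and using \eqref{WN} and \eqref{Nt1}, we obtain
\[
\int_0^\rho\psi g\,ds\ge A>0,\qquad N(\hat t)>\int_0^\rho k\psi g\,ds .
\]
As $\bar\psi>0$, the function $\psi-\bar\psi$ is non-negative before some point $s_*$ and non-positive after it. Hence $\int_0^\rho(k-k(s_*))(\psi-\bar\psi)g\,ds\ge0$, that is, $\int_0^\rho k\psi g\ge\bar k\int_0^\rho\psi g$. With \eqref{WA}, this gives $N(\hat t)>\bar kA\ge\bar kW(\hat t)/b_0$, which proves \eqref{z0}.

\step{Step 3. The decreasing part of $u$.}
Normalize $w(\hat t)=\rho$ and set $z:=(u-w)/u'$ on $\mathopen{]}\hat t,1]$. Then $z(\hat t^+)=z_0$, and
\[
u'^2z'=u'^2+hgu-W,\qquad (u'^2z')'=hg\,|u'|\,(-bz-k).
\]
The first expression vanishes at $\hat t$. The function $\Phi(t):=\int_{u(t)}^\rho(\bar k-k)g\,ds$ is non-negative, because $k$ is non-increasing. As long as $b_0z>\max\{\bar k,0\}$, we have $-bz\ge\bar k$, and so
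\[
(u'^2z')(t)\ge\int_{\hat t}^th\Phi'=h(t)\Phi(t)-\int_{\hat t}^th'\Phi\ge0 .
\]
By \eqref{z0}, this continues up to $t=1$. Therefore $z(1)>0$ and $z'(1)\ge0$. With the notation of \eqref{ends}, $z(1)=(1-\omega)u(1)/u'(1)$, and so $\omega>1$. But then $u'^2z'=(1-\omega)(u'^2+hgu)<0$ at $t=1$, a contradiction.
\end{proof}

\subsection{The direction of the turn}\label{sA2}

\begin{lemma}\label{A2}
If the linearized problem has a solution $w$ that is positive on $\oo{0,1}$, then $\int_0^1hg''(u)w^3\,dt<0$.
\end{lemma}

\begin{proof}
The integral converges, since $w/u$ and $ug''(u)$ are bounded. We write the integrand as a derivative plus a negative term.

\step{Step 1. An identity.}
With $F=hf(u)$, set
\[
\eta:=\frac{w'}{w}-\Theta=\frac{N}{uw},\qquad \xi:=\frac\eta F,\qquad x:=\Theta\xi,\qquad y:=\eta\xi=F\xi^2\ge0,
\]
and $Y:=b\xi+k(1+x)+3x$. Let $\chi$ be the Lipschitz function
\[
\chi(x):=\begin{cases}0,&x\le-1,\\ x(1+x),&-1\le x\le0,\\ x,&x\ge0,\end{cases}
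\]
and define
\[
Z:=1+k+Y+y-\chi(x),\qquad B:=\frac{w^3}{u}\,\eta Z=\Bigl(\frac wu\Bigr)^2NZ .
\]
The functions $\eta,\xi,x,y$ are locally Lipschitz. We differentiate in the sense of measures, so that $b'\le0$ is a measure. From
\[
\Theta'=-\Theta^2-F,\quad\eta'=-\eta(\eta+2\Theta)-kF,\quad F'=(b+k\Theta)F,\quad (k(u))'=-\ell\Theta
\]
we obtain $\xi'=x-y-Y$ and $\xi\,(k(u))'=-\ell x$, and then
\begin{align*}
\xi x'&=-xY-(1+x)y,\\
\xi y'&=-y\,(2y+x+k+Y),\\
\xi Y'&=b'\xi^2-\ell x(1+x)+b\xi x-Y(Y-k)-y(Y+3).
\end{align*}
Moreover $(w^3\eta/u)'=(w^3F/u)(2y-k)$, so that
\[
B'=\frac{w^3F}{u}\bigl[(2y-k)Z+\xi Z'\bigr].
\]
By \eqref{ell}, $hg''(u)w^3=(w^3F/u)(k^2+k-\ell)$. Substituting and adding, we arrive at
\begin{equation}\label{identity}
hg''(u)w^3+B'=-\frac{w^3F}{u}\Bigl[\ell(1+x)^2+P-b'\xi^2\Bigr],
\end{equation}
where
\[
P:=Y^2-b\xi x+(1+x)y+(2y-k)\chi(x)-\chi'(x)\bigl(xY+(1+x)y\bigr).
\]
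On the set where $x\in\{-1,0\}$ we have $x'=0$ a.e., so either one-sided value of $\chi'$ may be used there.

\step{Step 2. We have $\ell(1+x)^2+P>0$ a.e.}
In the first two cases we eliminate $b\xi$ by means of the definition of $Y$.

If $-1\le x\le0$, then
\[
P=Y^2-2x(1+x)Y+3x^2\ge2x^2,
\]
and the claim follows from $\ell>0$.

If $x>0$, then
\[
P=(Y-x)^2+(k+2)x^2+2xy .
\]
By \eqref{ell}, $\ell(1+x)^2+P\ge\ell+(\ell+k+2)x^2>0$.

If $x<-1$ at a point $t$, then
\[
P=Y^2+\xi^2(F+\eta\Theta-b\Theta),
\]
and it suffices to show that the last factor is non-negative. Up to a reflection, $\Theta(t)>0>N(t)$. Since $k(u)$ decreases on $\oo{0,t}$, \eqref{WN} and \eqref{ends} give $N\le0$ there. The function
\[
X:=uw(F+\eta\Theta)=W-u'^2w/u
\]
satisfies $X(0^+)\ge0$ and $X(t)=uwF(1+x)<0$, while
\[
X'=hgw(b+2\Theta)-\Theta^2N .
\]
So the decreasing function $b+2\Theta$ is negative somewhere in $\oo{0,t}$, and hence at $t$. On the other hand, $W\ge0$ on $[0,1]$: it is non-negative at both endpoints, and $W'$ has the sign of the non-increasing function $b$. Therefore, at $t$,
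\[
F+\eta\Theta-b\Theta=\frac{W}{uw}-\Theta^2-b\Theta\ge\Theta^2>0 .
\]

\step{Step 3. The boundary terms.}
By \eqref{identity} and Step~2, it remains to show that $B\to0$ at the endpoints. By symmetry and \eqref{ends}, it is enough to bound $Z$ near $t=0$. There $k$ is bounded, and $gw$ is either increasing or lies between two positive constants. Since $\xi=N/(hgw)$, \eqref{WN} gives $|\xi|\le CH/h$, where $H(t):=\int_0^th$.

As $b$ is bounded below near $0$, we have $H\le Cth$. As $b$ is non-increasing, $b(t)H(t)\le\int_0^tbh\le h(t)$. Hence $\xi=O(t)$ and $b\xi=O(1)$. Finally, $\Theta=O(1/t)$ and $F=O(1)$. So $x$, $y$, $Y$ and $Z$ are bounded.
\end{proof}

\subsection{Solutions near a degenerate one}

\begin{lemma}\label{A3}
Let $U$ be a degenerate positive solution of \eqref{one} with parameters $(\Lambda,\alpha,\beta)$, and let $w>0$ be its first eigenfunction, with $\max w=1$. Let $u_n\ne U$ be positive solutions with parameters $(\lambda_n,\alpha_n,\beta_n)\to(\Lambda,\alpha,\beta)$, such that $u_n\to U$ in $\mathcal{C}^1$. Assume that either
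\begin{itemize}
\item[\rm(a)] $\alpha_n=\alpha$ and $\beta_n=\beta$ for all $n$, or
\item[\rm(b)] $\lambda_n\ge\Lambda$, $\alpha_n\ge\alpha$ and $\beta_n\ge\beta$ for all $n$.
\end{itemize}
Then, along a subsequence, $(u_n-U)/\|u_n-U\|_\infty\to\varsigma w$ in $\mathcal{C}^1$, with $\varsigma\in\{-1,1\}$. For large $n$, the first eigenvalue of $-d^2/dt^2-\lambda_nhg'(u_n)$ has the sign of $\varsigma$, both for the angles $(\alpha_n,\beta_n)$ and for the angles $(\alpha,\beta)$. In case {\rm(a)}, moreover, $\lambda_n>\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{A1}, $w$ solves the linearized problem. By Lemma~\ref{A2}, $\Gamma:=-\Lambda\int_0^1hg''(U)w^3>0$. Put $d_n:=u_n-U$ and $\delta_n:=\|d_n\|_\infty$. For $0\le\theta\le1$,
\begin{equation}\label{dom}
w\,|g'(U+\theta d_n)-g'(U)|\le Cw\,|d_n|/U\le C\delta_n .
\end{equation}
Indeed, where $|d_n|\le U/2$ we use $|g''(s)|\le C/s$, valid away from $s=1$, and elsewhere we use the boundedness of $g'$.

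Subtract the equations for $u_n$ and $U$, multiply by $w$ and integrate. This gives
\begin{multline}\label{fold}
c_n\sin(\alpha_n-\alpha)+c_n'\sin(\beta_n-\beta)+(\lambda_n-\Lambda)\int_0^1hg(u_n)w\\
=-\Lambda\int_0^1h\bigl[g(u_n)-g(U)-g'(U)d_n\bigr]w .
\end{multline}
Here $c_n$ and $c_n'$ are the products of the lengths of the vectors $(w,w')$ and $(u_n,u_n')$ at $0$ and at $1$, so they have positive limits. By \eqref{dom}, the right-hand side is $O(\delta_n^2)$. Under either (a) or (b) we conclude that
\[
|\lambda_n-\Lambda|+|\alpha_n-\alpha|+|\beta_n-\beta|=O(\delta_n^2).
\]
Hence $d_n/\delta_n$ is bounded in $W^{2,\infty}$. A subsequence converges in $\mathcal{C}^1$ to a solution of the linearized problem of norm one, that is, to $\varsigma w$. By \eqref{dom} and dominated convergence, the right-hand side of \eqref{fold} equals $(\Gamma/2+o(1))\delta_n^2$. In case (a) this gives $\lambda_n>\Lambda$.

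Let $(\nu^{(n)},\varphi_n)$ be the first eigenpair for either choice of angles, with $\varphi_n\ge0$ and $\max\varphi_n=1$. Then $\varphi_n\to w$ in $\mathcal{C}^1$. Testing with $w$, and using \eqref{dom} once more, we get
\[
\nu^{(n)}\int_0^1w\varphi_n=-\Lambda\int_0^1h\bigl(g'(u_n)-g'(U)\bigr)w\varphi_n+O(\delta_n^2)=\bigl(\varsigma\Gamma+o(1)\bigr)\delta_n .
\]
So $\nu^{(n)}$ has the sign of $\varsigma$.
\end{proof}

\end{document}
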